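\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\pts}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Varieties in $\CC^d$ and two-rich points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Guth--Katz theorem on two-rich points to varieties of every dimension and codimension. Consider $n$ varieties of dimension $k$ and bounded degree in $\CC^d$, at most $n^{j/(d-k)}$ of which lie in any $(k+j)$-dimensional variety of bounded degree. Then their pairwise intersections can be covered by varieties of bounded degree, $O(n^{(d-i)/(d-k)+\eps})$ of each dimension $i<k$. No transversality is assumed. We also extend the Guth--Katz bound on $r$-rich points to varieties with finite pairwise intersections. Earlier results in this generality required control of varieties of arbitrarily large degree. The proofs rest on a polynomial partitioning theorem over $\CC$.
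\end{abstract}

\section{Introduction}

Suppose that $n$ varieties in $\CC^d$ do not cluster inside any larger variety of low degree. How much can they intersect one another? For lines in three-space the answer is a theorem of Guth and Katz \cite{GK}, one of the main steps in their work on distinct distances. We answer the question, up to a factor $n^\eps$, for varieties of any dimension in a space of any dimension.

\begin{defn}[Rich point]
Let $\VV$ be a set of varieties. A point is \emph{$r$-rich} if it lies in at least $r$ members of $\VV$, and $\pts_r(\VV)$ is the set of such points. We write $\VV_W$ for the set of members contained in a variety $W$.
\end{defn}

\begin{thm}[Guth and Katz \cite{GK}]\label{GKthm}
Any $n$ lines in $\RR^3$, at most $n^{1/2}$ of which lie in a common plane or regulus, determine $O(n^{3/2})$ two-rich points.
\end{thm}

Guth and Zahl \cite{GZ4} obtained the exponent $4/3+\eps$ for curves in $\RR^4$. For varieties of dimension $k\ge2$ the statement has to change. The set $\pts_2(\VV)$ may be infinite, and when it is finite it may be large without any clustering. For example, take $n$ general lines in a plane in $\CC^5$ and extend each of them to a generic plane \cite{TYZ}. The resulting planes have $\binom n2$ two-rich points. These points are, however, covered by $n$ lines. Our main theorem says that an efficient cover always exists.

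\begin{thm}\label{mainThm}
Given $d$, $D$ and $\eps>0$, there are constants $C$ and $D'$ with the following property. Let $1\le k<d$, let $\VV$ be a set of $n$ irreducible $k$-dimensional varieties of degree at most $D$ in $\CC^d$, and let $A\ge1$. Suppose that
\[
|\VV_W|\le A^{\dim W-k}
\]
for every irreducible variety $W$ with $\dim W>k$ and $\deg W\le D'$. Then $\pts_2(\VV)$ can be covered by irreducible varieties of degree at most $D'$ and dimension less than $k$, in such a way that at most
\[
Cn^{1+\eps}A^{k-i}
\]
of them have dimension $i$, for each $i=0,\dots,k-1$.
\end{thm}

The case $W=\CC^d$ of the hypothesis forces $A\ge n^{1/(d-k)}$. For this value of $A$ the bound is $Cn^{(d-i)/(d-k)+\eps}$. For instance, take $n$ surfaces in $\CC^5$, with at most $n^{1/3}$ in any threefold and at most $n^{2/3}$ in any fourfold of low degree. All their intersections lie in the union of $O(n^{4/3+\eps})$ curves of low degree and $O(n^{5/3+\eps})$ points.

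To count rich points, rather than cover them, one must also control the varieties that meet many members of $\VV$ without containing them. Given $D'$, put
\[
B_j=\max_W\big|\{V\in\VV\colon \dim(V\cap W)\ge\dim W-j\}\big|,
\]
where $W$ ranges over irreducible varieties with $\dim W>j$ and $\deg W\le D'$. Thus $B_{d-k}=n$.

\begin{thm}\label{countThm}
Given $d$, $D$, $s\ge1$ and $\eps>0$, there are constants $C$ and $D'$ with the following property. Let $1\le k<d$, and let $\VV$ be a set of $n$ irreducible $k$-dimensional varieties of degree at most $D$ in $\CC^d$, any two of which share at most $s$ points. Then for every integer $r\ge2$,
\[
|\pts_r(\VV)|\le C\,\frac{n^{1+\eps}}{r}\bigg(1+\sum_{j=1}^{d-k}\Big(\frac{B_j}{r^{1+1/s}}\Big)^{k/j}\bigg).
\]
\end{thm}

For lines in $\CC^3$ the right side is $Cn^\eps(n/r+nB_1/r^3+n^{3/2}/r^2)$, and these are the three terms of the Guth--Katz bound for $r$-rich points. For $k$-flats that pairwise share at most one point, the term $j=d-k$ is
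\[
n^{\frac d{d-k}+\eps}\,r^{-\frac{d+k}{d-k}}.
\]
Section \ref{examples} gives examples that attain these bounds up to the factor $n^\eps$.

\subsection{Previous work}

Theorem \ref{GKthm} was extended to other fields by Koll\'ar \cite{K} and to curves by Guth and Zahl \cite{GZ3}. Guth \cite{G} proved a version with an $\eps$-loss by partitioning with polynomials of bounded degree, and \cite{GZ4} builds on that argument. Solymosi and Tao \cite{ST} proved a near-optimal Szemer\'edi--Trotter theorem for transverse $k$-dimensional varieties. Their bound is the one appropriate to $d=2k$, and it does not improve as $d$ grows. Recently Lewko \cite{L} proved a Szemer\'edi--Trotter theorem over arbitrary fields, and Pham, Shen, Tran and Xue \cite{PSTX} used related ideas to bound $r$-rich points of lines in $\CC^3$.

The closest results to ours are those of Walsh \cite{W} and of Tidor, Yu and Zakharov \cite{TYZ}. Walsh proved sharp bounds, in every ambient dimension, for incidences between varieties whose dimensions differ by one. Tidor, Yu and Zakharov extended his method to larger differences in their work on distinct distances in $\RR^3$, and they announce a general bound for two-rich intersections of flats \cite[Section 2]{TYZ}. Higher-dimensional flats enter the distance problem through the reduction of Bardwell-Evans and Sheffer \cite{BES}; see also \cite{O}.

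The two-rich bounds of \cite{W,TYZ} hold over every field and lose at most a power of $\log n$, so in those respects they are stronger than ours. But their hypotheses concern varieties of \emph{all} degrees, weighted by degree, and the auxiliary varieties they produce may have degree a power of $n$. Such hypotheses can be hard to check. In \cite[Section 1.2]{TYZ}, one obstacle to the direct approach is a concentration bound that the authors could prove in small degree but not in large degree. Theorems \ref{mainThm} and \ref{countThm} show that over $\CC$ only bounded degree matters, as in Theorem \ref{GKthm}. This is false in positive characteristic.

\subsection{Outline of the proof}

Theorem \ref{mainThm} follows at once from a structure theorem, which makes no assumption about clustering.

\begin{thm}\label{structureThm}
Given $d$, $D$ and $\eps>0$, there are constants $C$ and $D'$ with the following property. Let $1\le k<d$, let $\VV$ be a set of $n$ irreducible $k$-dimensional varieties of degree at most $D$ in $\CC^d$, and let $A\ge1$. Then for each $0\le i\le d$ with $i\ne k$ there is a set $\ZZ_i$ of irreducible $i$-dimensional varieties of degree at most $D'$, such that
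\begin{enumerate}
\item $|\ZZ_i|\le Cn^{1+\eps}A^{k-i}$;
\item $|\VV_Z|>A^{i-k}$ whenever $i>k$ and $Z\in\ZZ_i$;
\item $\displaystyle \pts_2(\VV)\ \subset\ \bigcup_{i<k}\bigcup_{Z\in\ZZ_i}Z\ \cup\ \bigcup_{i>k}\bigcup_{Z\in\ZZ_i}\pts_2(\VV_Z)$.
\end{enumerate}
\end{thm}

The case $k=1$ contains the statement about curves conjectured in \cite[Section 6]{GZ4}. There Guth and Zahl proposed an induction on dimension by slicing, and they identified an obstacle: slicing works over $\CC$, while polynomial partitioning was available only over $\RR$. They also showed that the zero set of the real part of a complex polynomial cuts out too few cells to serve as a substitute. Our first step is to prove that the expected partition exists nonetheless.

\begin{thm}[Polynomial partitioning over $\CC$]\label{partitionThm}
Let $P$ be a finite set of points in $\CC^d$, possibly with repetitions, and let $E\ge1$ be an integer. There are a non-zero polynomial $f$ of degree at most $E$ and a partition of $P\setminus Z(f)$ into $O_d(E^d)$ cells with the following properties. Each cell has $O_d(E^{-d}|P|)$ points, and every irreducible variety $V$ of dimension $j\ge1$ meets $O_d(E^j\deg V)$ cells.
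\end{thm}

The cells are defined by a metric. We apply the Veronese embedding of degree $E$ and put the points in nearly isotropic position, following Barthe \cite{Ba} and Forster \cite{F}. A small Fubini--Study ball then contains $O(E^{-d}|P|)$ points. The image of $V$ has volume $O(E^j\deg V)$, and a complex variety has a definite amount of volume near each of its points. So $V$ visits few balls.

The second difficulty is that induction and slicing produce varieties of all dimensions, which need not meet transversally. We therefore need a statement about arbitrary varieties. Informally, a finite subset of a variety $V$ is \emph{spread} if each low degree subvariety of codimension $j$ holds at most an $A^{-j}$ fraction of it. Our key result, Theorem \ref{closureThm}, says that among the varieties that carry a spread subset through a typical point of a configuration, \emph{one contains all the others}. If the two-rich points have no efficient cover, then some of them are spread on two members of $\VV$ at once. These two members must then lie in a larger variety, and that variety contains many members of $\VV$.

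To prove Theorem \ref{closureThm} we partition, apply induction inside a cell, and show that the variety found there does not depend on the cell. As in \cite{GZ4}, varieties of higher dimension are held to a slightly weaker standard. A variety that does depend on the cell can then be replaced by a larger one. We use Hrushovski's coarse dimension \cite{H}, as Bays and Breuillard do in \cite{BB}, to avoid repeated pigeonholing.

\section{Notation and background}

\subsection{Notation}
Subscripts in $O(\cdot)$ list the parameters on which the constant depends. Inclusions $\subset$ need not be strict. For irreducible varieties $X\subset U$ we write $|U:X|=\dim U-\dim X$. Points are regarded as varieties of dimension zero.

\subsection{Complex algebraic geometry}
The degree of a Zariski closed set is the sum of the degrees of its components. We use three standard facts \cite{He}. First, $\deg(X\cap Y)\le\deg X\deg Y$. Second, the closure of a linear image of $X$ has degree at most $\deg X$. Third, $X$ is the common zero set of polynomials of degree at most $\deg X$.

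Give projective space the Fubini--Study metric, in which unit vectors $u,w$ are at distance $\arccos|\langle u,w\rangle|$. Balls are open. If $Y$ is an irreducible projective variety of dimension $j\ge1$, then
\begin{equation}\label{lelong}
\vol_{2j}\big(Y\cap B(y,\rho)\big)\ \ge\ (\rho/2)^{2j}\,\frac{\vol_{2j}(Y)}{\deg Y}\qquad(y\in Y,\ 0<\rho\le1).
\end{equation}
Indeed, $\vol_{2j}(Y)=\pi^j\deg Y/j!$ by Wirtinger's theorem. In the standard affine chart centered at $y$, the ball $B(y,\rho)$ contains $\{|z|<\rho\}$. On that set Fubini--Study lengths are at least half of Euclidean lengths. By Lelong's inequality, $Y\cap\{|z|<\rho\}$ has Euclidean volume at least $\pi^j\rho^{2j}/j!$. See \cite{C} for both theorems. The dimension of the ambient space does not appear in \eqref{lelong}.

\subsection{Coarse dimension}\label{coarse}
Let $\mathfrak M$ consist of the natural numbers, the irreducible varieties in $\CC^d$, and everything obtained from them by repeatedly forming finite sets. It thus includes finite tuples and finite functions. Equip $\mathfrak M$ with symbols for membership, cardinality and arithmetic, for inclusion, dimension and degree of varieties, and for a fixed well-ordering. Let ${}^*\mathfrak M$ be its ultrapower along a non-principal ultrafilter on $\mathbb N$. It is $\aleph_1$-saturated. We name finitely many of its elements as constants, including an infinite integer $n=(n_\nu)$. Thanks to the well-ordering, a satisfiable formula with parameters $b$ is satisfied by some element definable over $b$.

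For a non-empty set $S=(S_\nu)$ in ${}^*\mathfrak M$, let $\delta(S)$ be the ultralimit of $\log|S_\nu|/\log n_\nu$. For elements $a,b$ put
\[
\delta(a/b)=\inf\{\delta(S)\colon a\in S,\ S\text{ definable over }b\}.
\]
We write $\delta(a/\emptyset)$ when there are no parameters, and we denote tuples by juxtaposition. Call $a$ \emph{small} if $\delta(a/\emptyset)<\infty$. Whenever $\delta$ is in use, all elements are assumed small, and \emph{variety} means a small irreducible variety whose degree is a standard integer.

The number $\delta(a/b)$ depends only on the type of $ab$. It vanishes if $a$ lies in a set of standard finite size definable over $b$. Since cardinalities are definable, $\delta$ has the following properties; see \cite{H} and \cite[Section 2]{BB}.
\begin{enumerate}[(D1)]
\item $\delta(aa'/b)=\delta(a/b)+\delta(a'/ab)$, and $\delta(a/bb')\le\delta(a/b)$.
\item A non-empty definable set $S$ with $\delta(S)<\infty$ has an element $a$ with $\delta(a/\emptyset)=\delta(S)$.
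\item Given $a,b,b'$, some $a^*$ has the same type as $a$ over $b$ and satisfies $\delta(a^*/bb')=\delta(a/b)$. We call $a^*$ a \emph{copy of $a$ over $b$ independent of $b'$}.
\end{enumerate}
One may think of $\delta(a/b)$ as conditional entropy divided by $\log n$. Accordingly we put
\[
I(a;a'/b)=\delta(a/b)-\delta(a/a'b).
\]
By (D1), this is non-negative and symmetric in $a$ and $a'$. It is at most $\delta(a'/b)$, and it satisfies the chain rule $I(ac;a'/b)=I(c;a'/b)+I(a;a'/bc)$.

We need one more fact, a form of the Slepian--Wolf theorem \cite{SW}.

\begin{lemma}\label{hash}
Given $a,a',b$ and $\gamma>0$, there is $c$, definable over $ab$, such that $\delta(c/b)\le\delta(a/a'b)+\gamma$ and $\delta(a/a'bc)=0$.
\end{lemma}
\begin{proof}
Choose a rational $\theta$ with $\delta(a/a'b)<\theta<\delta(a/a'b)+\gamma$. There is a family $(S_y)_{y\in Y}$, definable over $b$, with $\delta(Y)<\infty$, $a'\in Y$, $a\in S_{a'}$ and $|S_y|\le n^\theta$ for all $y$. Color $\bigcup S_y$ at random with $\lceil n^\theta\rceil$ colors, and let $L=\lceil\log_2n\rceil$. A given color appears at least $L$ times in a given $S_y$ with probability at most $1/L!$. This is less than every fixed negative power of $n$. So in some coloring each color appears fewer than $L$ times in each $S_y$. Take such a coloring definable over $b$, and let $c$ be the color of $a$.
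\end{proof}

\section{Polynomial partitioning over $\CC$}

\subsection{Partitioning points}
We first deal with a constant fraction of the points.

\begin{lemma}\label{oneRound}
Let $P$ and $E$ be as in Theorem \ref{partitionThm}. Suppose that every non-zero polynomial of degree at most $E$ vanishes at fewer than $|P|/2$ points of $P$. Then at least $|P|/4$ points can be partitioned into cells of size $O_d(E^{-d}|P|)$, so that every irreducible variety $V$ of dimension $j\ge1$ meets $O_d(E^j\deg V)$ cells.
\end{lemma}
\begin{proof}
Let $M=\binom{E+d}d\ge E^d/d!$, and let $v\colon\CC^d\to\CC^M$ list the monomials of degree at most $E$. By hypothesis, the images of any $|P|/2$ or more points span $\CC^M$. Removing bases one at a time, we find $Q\subset P$ with $|Q|>|P|/2$ whose image splits into $q$ bases. Here $q\le|P|/M$.

For $G\in GL_M(\CC)$ put
\[
\Phi(G)=\sum_{p\in Q}\log|Gv(p)|^2-q\log|\det G|^2.
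\]
Hadamard's inequality, applied to each basis, shows that $\Phi$ is bounded below. Fix $G$ with $\Phi(G)\le\inf\Phi+q$, and let $u_p=Gv(p)/|Gv(p)|$. Given a unit vector $w$, let $H$ be the linear map that fixes $w^\perp$ and sends $w$ to $w/\sqrt2$. Then
\[
-q\le\Phi(HG)-\Phi(G)=\sum_{p\in Q}\log\big(1-\tfrac12|\langle u_p,w\rangle|^2\big)+q\log2.
\]
Hence $\sum_p|\langle u_p,w\rangle|^2\le4q$. In particular,
\begin{equation}\label{lightBalls}
\text{each ball of radius $\pi/4$ in $\PP^{M-1}$ contains $[u_p]$ for at most $8q$ points $p\in Q$.}
\end{equation}

The map $p\mapsto[Gv(p)]$ extends to an embedding $\psi\colon\PP^d\to\PP^{M-1}$, which multiplies the degree of a $j$-dimensional variety by $E^j$. Let $\rho=1/12$, and let $\Sigma$ be a maximal $\rho$-separated subset of $\psi(\PP^d)$. The balls $B(x,\rho/2)$, $x\in\Sigma$, are disjoint, so \eqref{lelong} gives $|\Sigma|\le48^{2d}E^d$. Assign each $p\in Q$ to a center $x\in\Sigma$ with $\psi(p)\in B(x,\rho)$. By \eqref{lightBalls}, each center receives at most $8q$ points.

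Let $L=32\,d!\,48^{2d}$, and call a center $x$ \emph{crowded} if $B(x,4\rho)$ contains more than $L$ centers. A maximal $8\rho$-separated set of crowded centers has at most $|\Sigma|/L$ elements. The balls of radius $9\rho<\pi/4$ about these elements contain the images of all points assigned to crowded centers. By \eqref{lightBalls}, there are at most $8q|\Sigma|/L\le|P|/4$ such points. Discard them. The remaining points of $Q$, grouped by center, form our cells.

Let $Y$ be the closure of $\psi(V)$. For each cell that $V$ meets, choose a point $p\in V$ in that cell and consider $B(\psi(p),\rho)$. If several of these balls have a common point, then the centers of the corresponding cells are at distance less than $4\rho$ from one another. These centers are not crowded, so there are at most $L$ of them. By \eqref{lelong}, the number of balls is at most $24^{2j}L\deg Y=24^{2j}LE^j\deg V$.
\end{proof}

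\begin{proof}[Proof of Theorem \ref{partitionThm}]
Let $\theta=(3/4)^{1/d}$ and $E_i=\lfloor(1-\theta)\theta^iE\rfloor$, so that $\sum_iE_i\le E$. Start with $P_0=P$. While $E_i\ge1$, remove at least a quarter of $P_i$ to obtain $P_{i+1}$. We do this either with the zero set of a polynomial of degree at most $E_i$, or with the cells of Lemma \ref{oneRound} for the degree $E_i$. Since $|P_i|\le\theta^{id}|P|$, these cells have size $O_d(E^{-d}|P|)$. When $E_i=0$ we have $|P_i|=O_d(E^{-d}|P|)$, and we make $P_i$ one last cell.

Let $f$ be the product of the polynomials used, and delete $Z(f)$ from every cell. An irreducible variety $V$ of dimension $j\ge1$ meets at most $1+O_d(\deg V\sum_iE_i^j)=O_d(E^j\deg V)$ cells. Taking $V=\CC^d$ bounds the number of non-empty cells.
\end{proof}

\subsection{Partitioning a set of varieties}
By slicing, we can partition a set of varieties as though they were points. We also iterate the partition, so that the exceptional varieties have bounded degree.

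\begin{lemma}\label{iterated}
Let $W\subset\CC^d$ be irreducible of dimension $i+m$, where $m\ge1$. Let $S$ be a finite set of irreducible $i$-dimensional subvarieties of $W$ of degree at most $D$, and let $E\ge2$ and $\ell\ge1$ be integers. Then there are a set $\ZZ$ of irreducible proper subvarieties of $W$, and a partition into cells of those members of $S$ that lie in no member of $\ZZ$, such that
\begin{enumerate}
\item $|\ZZ|\le K(CE^m)^\ell$, and each member of $\ZZ$ has degree at most $K$;
\item each cell has at most $(CE^{-m})^\ell|S|$ members;
\item every irreducible $U\subset W$ of dimension $i+j$, with $j\ge1$, contains members of at most $(CE^j\deg U)^\ell$ cells.
\end{enumerate}
Here $C$ depends only on $d$, and $K$ depends only on $d$, $D$, $E$ and $\deg W$.
\end{lemma}
\begin{proof}
Choose a linear map $\phi=(\pi,\pi')\colon\CC^d\to\CC^i\times\CC^m$ such that $\phi|_W$ and all the maps $\pi|_X$, $X\in S$, are finite and surjective. For each non-empty $T\subset S$ and each $j$, choose an irreducible $(i+j)$-dimensional subvariety of $W$ of least degree that contains all members of $T$, if there is one. It suffices to prove (3) for these finitely many varieties.

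Let $F\subset\CC$ be a countable algebraically closed field over which all these objects are defined, and let $\tau\in\CC^i$ have algebraically independent coordinates over $F$. For each $X\in S$ choose $x\in X$ with $\pi(x)=\tau$, and put $z_X=\pi'(x)$. Then $x$ is a generic point of $X$ over $F$.

Apply Theorem \ref{partitionThm} to the points $z_X\in\CC^m$, then to each resulting cell, and so on for $\ell$ rounds. This uses at most $(CE^m)^\ell$ polynomials, and the final cells satisfy (2). Let $U$ be one of the varieties chosen above. It dominates $\CC^i$, so its generic fiber $U\cap\pi^{-1}(\tau)$ has pure dimension $j$ and degree at most $\deg U$. The same is true of the image of this fiber under $\pi'$. That image contains $z_X$ whenever $X\subset U$, and it meets at most $CE^j\deg U$ subcells of each cell. This proves (3).

It remains to construct $\ZZ$. Let $S'\subset S$ be a non-empty set of varieties whose points $z_X$ lie on one hypersurface of degree at most $E$. Let $v\colon\CC^m\to\CC^M$ list the monomials of degree at most $E$. Choose $X_1,\dots,X_h\in S'$ so that the vectors $v(z_{X_l})$ form a basis for the span of $\{v(z_X)\colon X\in S'\}$. Then $h<M$. Hence the matrix with rows $v(z_1),\dots,v(z_h),v(z)$ has a minor $\Delta(z_1,\dots,z_h,z)$ of order $h+1$ for which $\Delta(z_{X_1},\dots,z_{X_h},\cdot)$ is a non-zero polynomial. This polynomial vanishes at $z_X$ for all $X\in S'$.

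Let $Y$ be the smallest variety over $F$ containing $(\tau,z_{X_1},\dots,z_{X_h})$. It is an $i$-dimensional component of the fiber product of $\phi(X_1),\dots,\phi(X_h)$ over $\CC^i$, so $\deg Y\le D^h$. The zero set of $\Delta$ in $Y\times\CC^m$ has dimension less than $i+m$ and degree at most $EMD^M$. Its projection to $\CC^i\times\CC^m$ therefore lies in a hypersurface over $F$ of degree at most $EMD^M$. For each $X\in S'$ this hypersurface contains $(\tau,z_X)$, and hence all of $\phi(X)$. Its preimage in $W$ is a proper closed subset of degree at most $K=EMD^M\deg W$. Let $\ZZ$ consist of the components of these preimages, one preimage for each polynomial that removed a point.
\end{proof}

In the language of Section \ref{coarse}, this reads as follows.

\begin{lemma}\label{cell}
Let $X\subsetneq W$ be varieties, let $m=|W:X|$, and let $b$ be a tuple that includes $W$. Let $\eta>0$ be rational, and suppose that $\delta(Z/b)>(m+1)\eta$ for every variety $Z$ with $X\subset Z\subsetneq W$. Fix $\gamma>0$ and finitely many varieties $U$ with $X\subsetneq U\subset W$. Then there is $c$, definable over $bX$, such that
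\[
|\delta(c/b)-m\eta|\le\gamma,\qquad\text{and}\qquad\delta(c/bU)\le\eta|U:X|+\gamma\quad\text{for each of these }U.
\]
\end{lemma}
\begin{proof}
Choose a set $S\ni X$, definable over $b$, with $\delta(S)\le\delta(X/b)+\gamma/2$. We may assume that its members are subvarieties of $W$ with the same dimension and degree as $X$. Let $E$ be a large standard integer and let $\ell=\lfloor\eta\log_En\rfloor$. Apply Lemma \ref{iterated}, choosing $\ZZ$ and the partition to be definable over $b$.

Every $Z\in\ZZ$ has $\delta(Z/b)\le\eta(m+\log_EC)<(m+1)\eta$, so it does not contain $X$. Thus $X$ belongs to a cell, which we call $c$. By (2),
\[
\delta(c/b)=\delta(X/b)-\delta(X/bc)\ge\eta(m-\log_EC)-\gamma/2.
\]
By (3), $\delta(c/bU)\le\eta|U:X|+\eta\log_E(C\deg U)$ for each of the given $U$, and also for $U=W$. For large $E$ these are the required bounds.
\end{proof}

\section{Spread varieties}

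Throughout this section we work in the setting of Section \ref{coarse}.

\subsection{The closure theorem}

\begin{defn}
Let $X\subset U$ be varieties and let $e\in\RR$. We say that $X$ is \emph{$e$-spread in $U$ over $b$} if
\[
I(X;U'/bU)\ge e\,|U:U'|\qquad\text{for every variety $U'$ with }X\subset U'\subset U.
\]
\end{defn}

Roughly speaking, the objects like $X$ inside $U$ form a finite set, and a subvariety of codimension $j$ holds at most an $n^{-ej}$ fraction of that set. The condition is vacuous for $e\le0$. By saturation it depends only on the type of $XUb$. Taking $U'=X$ shows that it implies $\delta(X/bU)\ge e|U:X|$.

\begin{lemma}\label{basic}
Let $X\subset U$ be varieties.
\begin{enumerate}[(a)]
\item If $X$ is $e$-spread in $U$ over $bc$, then it is $e$-spread in $U$ over $b$.
\item If $X$ is $e$-spread in $U$ over $b$, then so is every variety $V$ with $X\subset V\subset U$.
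\item If $X$ is $e$-spread in $U$ over $b$ and $I(X;c/bU)\le\lambda$, then $X$ is $(e-\lambda)$-spread in $U$ over $bc$.
\item Suppose that $e>0$ and $X$ is $e$-spread in $U$ over $b$. If $X\subset W$ and $\delta(W/bU)=0$, then $U\subset W$.
\item Put $f(V)=\delta(X/bV)-e|V:X|$ for $V\supset X$. There is a variety $V$ with $X\subset V\subset U$ and $f(V)\ge f(U)$ in which $X$ is $e$-spread over $b$. If $f(U)>0$, then $V\ne X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Given $U'$, replace it by a copy over $bUX$ independent of $c$. Then $I(X;U'/bU)=I(Xc;U'/bU)\ge I(X;U'/bcU)$.

(b) Given $U'\supset V$, replace it by a copy over $bUV$ independent of $X$. Then $I(V;U'/bU)=I(VX;U'/bU)\ge I(X;U'/bU)$.

(c) We have $I(X;U'/bcU)\ge I(X;U'/bU)-\lambda$, and $|U:U'|\ge1$ unless $U'=U$.

(d) A component $U'$ of $U\cap W$ containing $X$ has $\delta(U'/bU)=0$. Hence $e|U:U'|\le0$.

(e) Choose $V$ of least dimension with $X\subset V\subset U$ and $f(V)\ge f(U)$. If $X\subset U'\subsetneq V$, then $f(U')<f(V)$, and so $\delta(X/bVU')\le\delta(X/bU')<\delta(X/bV)-e|V:U'|$. The last assertion holds because $f(X)=0$.
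\end{proof}

\begin{thm}[Closure theorem]\label{closureThm}
Let $X$ be a variety, $b$ a tuple, and $e>0$. Among the varieties in which $X$ is $e$-spread over $b$, there is one that contains all the others. Denote it by $\cl_e(X/b)$. If $X$ is $e$-spread in $V$ over $b$, then $\cl_e(V/b)=\cl_e(X/b)$.
\end{thm}

Whenever the closure $U=\cl_e(X/b)$ exists, it satisfies
\begin{equation}\label{canonical}
\delta(U/bX)=0.
\end{equation}
Indeed, a copy of $U$ over $bX$ independent of $U$ is again the closure, so it equals $U$.

\subsection{The induction hypothesis}
We may assume that $b$ includes a variety $W\supset X$, since $\CC^d$ is definable. We prove Theorem \ref{closureThm} by induction on $m=|W:X|$. By Lemma \ref{basic}(d), only subvarieties of $W$ are relevant, and the case $m=0$ is trivial.

Fix $m\ge1$ and assume the theorem for smaller values. We can then apply it in two situations:
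\begin{itemize}
\item to any $V$ with $X\subsetneq V\subset W$, over any tuple extending $b$;
\item to $X$, over any tuple that includes a variety $Z$ with $X\subset Z\subsetneq W$.
\end{itemize}

\subsection{Two spread varieties have the same closure}

\begin{prop}\label{key}
Let $e>0$, and suppose that $X$ is $e$-spread over $b$ in varieties $V_1$ and $V_2$, neither equal to $X$. Then $\cl_e(V_1/b)=\cl_e(V_2/b)$.
\end{prop}
\begin{proof}
Fix a rational $\eta>0$ and put $\lambda=(m+1)\eta$. Call a variety $U$ \emph{$t$-good over $b'$} if $V_1\cup V_2\subset U\subset W$ and both $V_1$ and $V_2$ are $(t-\lambda|U:X|)$-spread in $U$ over $b'$. We will prove the following statement for every $e>0$.
\begin{quote}
$T(e)$: for all $X,W,b,V_1,V_2$ as above, with $|W:X|=m$, some variety is $e$-good over $b$.
\end{quote}

This suffices. Since $\eta$ is arbitrary, for each $0<\sigma<e$ it gives a variety $U$ in which both $V_i$ are $\sigma$-spread. By induction on $m$,
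\[
\cl_\sigma(V_1/b)=\cl_\sigma(U/b)=\cl_\sigma(V_2/b).
\]
These closures decrease as $\sigma$ increases, so they equal a fixed variety $U_0$ for all $\sigma$ close to $e$. Both $V_i$ are then $e$-spread in $U_0$, and both have closure $\cl_e(U_0/b)$.

If $e\le\lambda m$, then $W$ is $e$-good. So let $e>\lambda m$, and assume $T(t)$ for all $0<t\le e-\eta$.

\medskip\noindent\emph{Step 1: A subvariety determined by each $V_i$.}
Suppose that some $Z$ with $X\subset Z\subsetneq W$ satisfies
\begin{equation}\label{reducible}
\delta(Z/bV_1)=\delta(Z/bV_2)=0.
\end{equation}
By Lemma \ref{basic}(c), $X$ is $e$-spread in each $V_i$ over $bZ$. By induction on $m$, both $V_i$ are $e$-spread in $\cl_e(X/bZ)$ over $bZ$, and hence over $b$. So this closure is $e$-good. From now on we assume that no such $Z$ exists.

\medskip\noindent\emph{Step 2: Enlarging a good variety.}
We claim that if $\delta(c/b)\le\lambda$ and some variety is $t$-good over $bc$, then $W$ is $t$-good over $bc$.

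We may assume that $t>\lambda m$. Let $U$ be $t$-good over $bc$ and of largest dimension, and suppose that $U\ne W$. Put $\sigma=t-\lambda|U:X|$, so that $\sigma>\lambda$. By Lemma \ref{basic}(a), $U$ is contained in $U_i=\cl_\sigma(V_i/b)$ for $i=1,2$. If $U=U_1=U_2$, then \eqref{canonical} shows that $U$ satisfies \eqref{reducible}. So we may assume that $U\subsetneq U_1$.

By Lemma \ref{basic}(c), $V_1$ is $(\sigma-\lambda)$-spread in $U_1$ over $bc$. Therefore the variety
\[
U^+=\cl_{\sigma-\lambda}(V_1/bc)=\cl_{\sigma-\lambda}(U/bc)=\cl_{\sigma-\lambda}(V_2/bc)
\]
contains $U_1$. Thus $\dim U^+>\dim U$, and so $\sigma-\lambda\ge t-\lambda|U^+:X|$. Then $U^+$ is $t$-good over $bc$, contrary to the choice of $U$.

\medskip\noindent\emph{Step 3: The partition is available.}
We claim that $\delta(Z/b)>\lambda$ whenever $X\subset Z\subsetneq W$. Otherwise $X$ is $(e-\lambda)$-spread in each $V_i$ over $bZ$, by Lemma \ref{basic}(c). By induction on $m$, both $V_i$ are $(e-\lambda)$-spread over $bZ$ in $\cl_{e-\lambda}(X/bZ)$, which is a subvariety of $Z$. This closure is therefore $e$-good over $bZ$. By Step 2, so is $W$. Since $e-\lambda m>0$ and $V_1\subset Z$, Lemma \ref{basic}(d) gives $W\subset Z$, a contradiction.

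\medskip\noindent\emph{Step 4: Inside a cell.}
We now show that $W$ is $e$-good over $b$. By symmetry it is enough to prove, for each $U'$ with $V_1\subset U'\subset W$, that
\begin{equation}\label{goal}
I(V_1;U'/b)\ge(e-\lambda m)|W:U'|.
\end{equation}
Replace $U'$ by a copy over $bV_1$ independent of $X$. Let $0<\gamma<\eta$. By Step 3 we may apply Lemma \ref{cell} to the varieties $V_1,V_2,U'$. We obtain $c$ with $\delta(c/b)\le\lambda$. Put $t=e-\eta-2\gamma$. We claim that $W$ is $t$-good over $bc$.

This is trivial if $t\le\lambda m$, so suppose that $t>\lambda m$. For $i=1,2$,
\[
\delta(X/bcV_i)=\delta(X/bV_i)-\delta(c/bV_i)\ge(e-\eta)|V_i:X|-\gamma>t\,|V_i:X|.
\]
By Lemma \ref{basic}(e), $X$ is $t$-spread over $bc$ in some $V_i'$ with $X\subsetneq V_i'\subset V_i$. Apply $T(t)$ to $V_1'$ and $V_2'$. It gives $U\subset W$ in which both $V_i'$ are $\sigma$-spread over $bc$, where $\sigma=t-\lambda|U:X|$. Note that $0<\sigma\le e-\lambda$. By parts (c) and (b) of Lemma \ref{basic}, $V_i'$ is $(e-\lambda)$-spread in $V_i$ over $bc$. Induction on $m$ now gives
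\[
\cl_\sigma(V_i/bc)=\cl_\sigma(V_i'/bc)=\cl_\sigma(U/bc)\qquad(i=1,2).
\]
This common closure contains $U$, so it is $t$-good over $bc$. The claim follows from Step 2.

\medskip\noindent\emph{Step 5: Leaving the cell.}
Since $c$ is definable over $bX$, we have $I(c;U'/bV_1)=0$. The chain rule, Lemma \ref{cell} and Step 4 give
\begin{align*}
I(V_1;U'/b)&=I(c;U'/b)+I(V_1;U'/bc)\\
&\ge(m\eta-\gamma)-(\eta|U':X|+\gamma)+(t-\lambda m)|W:U'|\\
&=(e-\lambda m-2\gamma)|W:U'|-2\gamma.
\end{align*}
Letting $\gamma\to0$ proves \eqref{goal}, and with it $T(e)$.
\end{proof}

\subsection{Closing the induction}

\begin{proof}[Proof of Theorem \ref{closureThm}]
If $X$ is $e$-spread only in itself, there is nothing to prove. Otherwise, by Proposition \ref{key}, all the varieties $V\ne X$ in which $X$ is $e$-spread have the same closure $U=\cl_e(V/b)$. It remains to show that $X$ is $e$-spread in $U$.

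Fix one such $V$. By \eqref{canonical} and Lemma \ref{basic}(c), $X$ is $e$-spread in $V$ over $bU$. If $U\ne W$, then induction on $m$ gives $\cl_e(X/bU)=\cl_e(V/bU)=U$, and we are done. So assume that $U=W$.

Suppose that $X$ is not $e$-spread in $W$. With $f$ as in Lemma \ref{basic}(e), this means that $f(U')>f(W)$ for some $U'$ with $X\subset U'\subset W$. By that lemma we may assume that $X$ is $e$-spread in $U'$. If $U'=X$ we may replace it by $V$, because $f(V)\ge0=f(X)$. Thus $U'\ne X$, and
\begin{equation}\label{bad}
I(X;U'/b)<e|W:U'|.
\end{equation}
Finally, replace $U'$ by a copy over $bX$ independent of $V$.

Let $0<\gamma<e$. Lemma \ref{hash} gives $c$, definable over $bU'$, with $\delta(c/b)\le\delta(U'/bX)+\gamma$ and $\delta(U'/bXc)=0$. Then
\begin{equation}\label{hashsize}
\delta(c/b)\ge\delta(c/bXV)=\delta(U'/bXV)=\delta(U'/bX)\ge\delta(c/b)-\gamma,
\end{equation}
so $I(XV;c/b)\le\gamma$. By Lemma \ref{basic}(c), the following hold over $bc$: $X$ is $(e-\gamma)$-spread in both $V$ and $U'$, and $V$ is $(e-\gamma)$-spread in $W$. Proposition \ref{key} gives $\cl_{e-\gamma}(U'/bc)=\cl_{e-\gamma}(V/bc)=W$. Using \eqref{hashsize} again, we conclude that
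\[
(e-\gamma)|W:U'|\le\delta(U'/bc)=\delta(U'/b)-\delta(c/b)\le I(X;U'/b).
\]
For small $\gamma$ this contradicts \eqref{bad}.
\end{proof}

\section{Proof of Theorems \ref{structureThm} and \ref{countThm}}

Since $k<d$, we may regard $k$ as fixed.

\subsection{Two-rich points}
Given $\VV$, $A$ and $D'$, call an irreducible variety $Z$ of degree at most $D'$ \emph{admissible} in either of two cases. If $\dim Z<k$, it is admissible and we put $Z^\circ=Z$. If $\dim Z>k$ and $|\VV_Z|>A^{\dim Z-k}$, it is admissible and we put $Z^\circ=\pts_2(\VV_Z)$. We first find one admissible variety that covers its share of a given set.

\begin{lemma}\label{oneVariety}
Given $d$, $D$, $L$ and $\eps>0$, there is $D'$ with the following property. Let $\VV$ be as in Theorem \ref{structureThm}, with $n\ge D'$ and $1\le A\le n$. Let $P\subset\pts_2(\VV)$ with $1\le|P|\le n^L$. Then some admissible $Z$ satisfies
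\[
|P\cap Z^\circ|\ge n^{-1-\eps}A^{\dim Z-k}|P|.
\]
\end{lemma}
\begin{proof}
Otherwise take a counterexample for each $D'=1,2,\dots$, pass to the ultrapower, and name $n$, $\VV$ and $P$. Let $e\in[0,1]$ be the ultralimit of $\log_nA$. Choose $p\in P$ with $\delta(p/\emptyset)=\delta(P)$, and distinct $V_1,V_2\in\VV$ containing $p$. Since $\delta(V_i/\emptyset)\le1$, we have $\delta(p/V_i)\ge\delta(P)-1$. On the other hand, every admissible variety $Z$ with $p\in Z^\circ$ satisfies
\begin{equation}\label{noCover}
\delta(p/Z)\le\delta(P)-1-\eps+e(\dim Z-k).
\end{equation}

If $p\in Z\subsetneq V_i$, then $Z$ is admissible, and so $I(p;Z/V_i)\ge e|V_i:Z|+\eps$. Thus $p$ is $e'$-spread in $V_1$ and in $V_2$, where $e'=e+\eps/k$. By Theorem \ref{closureThm}, $V_1$ and $V_2$ have a common closure $U=\cl_{e'}(V_i/\emptyset)$. Since $V_1\ne V_2$, we have $j=\dim U-k\ge1$. Also $\delta(V_1/U)\ge e'j>ej$, so $U$ is admissible, and $p\in U^\circ$. By \eqref{canonical},
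\[
\delta(U/\emptyset)=\delta(V_1/\emptyset)-\delta(V_1/U)\le1-ej.
\]
Hence $\delta(p/U)\ge\delta(P)-1+ej$, which contradicts \eqref{noCover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structureThm}]
We may assume that $\eps\le1$. We may also assume that $A\le n$, since for $A=n$ the sets $\ZZ_i$ with $i>k$ must be empty. The set $\pts_2(\VV)$ is the union of the components $Y$ of the pairwise intersections. These have dimension less than $k$, degree at most $D^2$, and total degree at most $n^2D^2$. If $n$ is bounded they form the required cover, so assume that $n$ is large.

Let $T=n^{d+2}$. On each $Y$ choose at most $(T+1)^d$ points so that any polynomial of degree at most $T$ vanishing at them vanishes on $Y$. Let $P$ be the set of all these points. Then $|P|\le n^L$ with $L=(d+2)^2$.

Apply Lemma \ref{oneVariety} repeatedly, each time deleting $Z^\circ$ from the remaining points, until none remain. A step removes at least a fraction $x_Z=n^{-1-\eps}A^{\dim Z-k}\le1$ of the remaining points. Hence $\sum_Zx_Z\le1+\log|P|$, that is,
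\[
\sum_ZA^{\dim Z}\le(1+L\log n)\,n^{1+\eps}A^k.
\]
Let $\ZZ_i$ consist of the chosen varieties of dimension $i$. Properties (1) and (2) hold, with $2\eps$ in place of $\eps$.

The set $\bigcup Z^\circ$ is Zariski closed and contains $P$. Its degree is at most
\[
D'(1+L\log n)n^{d+1}+n^2D^2\le T,
\]
so it is cut out by polynomials of degree at most $T$. It therefore contains every $Y$, which is (3).
\end{proof}

\subsection{Points of higher richness}
For a point $p$ and $e>0$, put
\[
F_e(b)=\sup_{U\ni p}\big(\delta(p/bU)-e\dim U\big).
\]
The supremum is attained at $W=\cl_e(p/b)$. Indeed, by Lemma \ref{basic}(e) it suffices to consider varieties $U$ in which $p$ is $e$-spread. For these, Theorem \ref{closureThm} and \eqref{canonical} give $U\subset W$ and $\delta(W/bU)=0$. Hence $\delta(p/bU)=\delta(p/bWU)\le\delta(p/bW)-e|W:U|$.

The next proposition is the usual argument of partitioning and then counting tuples of points in a cell. We replace the ambient variety by the closure at each stage.

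\begin{prop}\label{richGain}
Let $\VV$ be a definable set of varieties, any two of which share at most $s$ points. Let $p\in V\in\VV$ and $e>0$. If $F_e(bV)>0$, then
\[
F_e(b)\ge F_e(bV)+\delta(V/bp)/s.
\]
\end{prop}
\begin{proof}
Fix a rational $\eta>0$ and put $\lambda=(d+1)\eta$. Write $\beta=\delta(V/bp)/s$, $W=\cl_e(p/b)$ and $m=\dim W$. We prove by induction on $\lceil e/\eta\rceil$ that
\begin{equation}\label{approxGain}
F_e(b)\ge F_e(bV)+\beta-\lambda m.
\end{equation}
The proposition follows on letting $\eta\to0$.

Let $V'=\cl_e(p/bV)$. It has positive dimension, since $F_e(bV)>0$. By Lemma \ref{basic}(a) and Theorem \ref{closureThm}, $W=\cl_e(V'/b)$. So $\delta(W/bp)=\delta(W/bV')=0$, and appending $W$ to $b$ changes nothing in \eqref{approxGain}. We assume that this has been done. Then $F_e(b)=\delta(p/b)-em$.

Suppose first that $e\le\lambda$. Choose copies $p_1,\dots,p_s$ of $p$ over $bV$, each independent of the tuple formed by $p$ and the earlier copies. Since $\delta(p/bV)\ge F_e(bV)>0$, the points $p,p_1,\dots,p_s$ are distinct. They therefore determine $V$, and
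\[
s\,\delta(p/b)\ge\delta(p_1\cdots p_s/bp)=\delta(V/bp)+s\,\delta(p/bV).
\]
This gives \eqref{approxGain}.

Now suppose that $e>\lambda$. Every $Z$ with $p\in Z\subsetneq W$ has $\delta(Z/b)\ge I(p;Z/b)\ge e$. So we may apply Lemma \ref{cell} to $V'$, with $0<\gamma<\min(\eta,F_e(bV))$. We obtain $c$ with $\delta(c/b)\le\lambda$. Put $t=e-\eta$. Then
\[
F_t(bcV)\ge\delta(p/bcVV')-t\dim V'\ge F_e(bV)-\gamma>0.
\]
Appending $c$ to $b$ does not change $\beta$, because $c$ is definable over $bp$. Let $W'=\cl_t(p/bc)\subset W$ and $m'=\dim W'$. By induction,
\[
F_t(bc)\ge F_e(bV)-\gamma+\beta-\lambda m'.
\]
By Lemma \ref{basic}(c), $p$ is $(e-\lambda)$-spread in $W$ over $bc$. Hence
\[
\delta(p/bc)\ge\delta(p/bcW')+(e-\lambda)(m-m')\ge F_t(bc)+tm-\lambda(m-m').
\]
Adding $\delta(c/b)\ge m\eta-\gamma$, we get $\delta(p/b)-em\ge F_e(bV)+\beta-\lambda m-2\gamma$. Letting $\gamma\to0$ proves \eqref{approxGain}.
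\end{proof}

\begin{proof}[Proof of Theorem \ref{countThm}]
Let $A\in[1,n]$ be least such that $B_j\le A^jr^{1+1/s}$ for $1\le j\le d-k$. It suffices to show that $P=\pts_r(\VV)$ has at most $Cn^{1+\eps}A^k/r$ points. Otherwise take a counterexample for each $C=D'=1,2,\dots$. Since $|P|\le sn^2$ and $r\le n$, we have $n\to\infty$. Pass to the ultrapower and name $n$, $r$, $\VV$ and $P$. Let $e$ and $\rho$ be the ultralimits of $\log_nA$ and $\log_nr$. Then $\delta(P)\ge1+\eps+ke-\rho$.

Assign to each point of $P$ the first $r$ members of $\VV$ that contain it. Apply (D2) to the set of triples $(p,V_1,V_2)$ in which $V_1\ne V_2$ are assigned to $p$. This set has coarse dimension $\delta(P)+2\rho$, so we obtain a triple with $\delta(p/\emptyset)=\delta(P)$ and $\delta(V_i/p)=\rho$. Thus
\[
\delta(p/V_i)\ge\delta(P)+\rho-1\ge ke+\eps.
\]
With $e'=e+\eps/(2k)$, it follows that $F_{e'}(V_i)>0$. So $V_i'=\cl_{e'}(p/V_i)$ has positive dimension. By parts (d) and (a) of Lemma \ref{basic}, it lies in both $V_i$ and $U=\cl_{e'}(p/\emptyset)$.

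Since $V_1\cap V_2$ is finite and $V_2'\subset U$, we have $U\not\subset V_1$. Let $Y$ be a component of $U\cap V_1$ containing $V_1'$, and let $j=|U:Y|$. Then $1\le j\le d-k$ and $\dim U>j$. By the definition of $B_j$,
\begin{equation}\label{upper}
\delta(V_1/U)\le ej+(1+1/s)\rho.
\end{equation}

On the other hand, $\delta(Y/UV_1)=0$, so $\delta(p/UV_1)\le\delta(p/V_1Y)\le F_{e'}(V_1)+e'\dim Y$. Also $\delta(p/U)=F_{e'}(\emptyset)+e'\dim U$. Proposition \ref{richGain} therefore gives $I(p;V_1/U)\ge e'j+\rho/s$. Since $\delta(U/p)=0$,
\[
\delta(V_1/U)=I(p;V_1/U)+\delta(V_1/p)\ge e'j+(1+1/s)\rho.
\]
This contradicts \eqref{upper}.
\end{proof}

\section{Examples and limitations}\label{examples}

\subsection{Sharpness}
A variety of dimension $j$ and bounded degree contains $O(A^j)$ points of a grid of side $A$. Consider the fibers of a linear surjection $\CC^d\to\CC^{d-k}$, and let $W$ be irreducible of bounded degree with $\dim W>j$. The fibers that meet $W$ in dimension at least $\dim W-j$ lie over a set of dimension at most $j$ and bounded degree. So only $O(A^j)$ of the fibers over a grid of side $A$ can do so.

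Choose two different $k$-element sets of coordinate directions, and take all $k$-flats in these directions through the grid $\{1,\dots,A\}^d$. There are $n=2A^{d-k}$ of them, and they satisfy the hypothesis of Theorem \ref{mainThm} with $O(A)$ in place of $A$. Every grid point is two-rich. Any cover by varieties $Z$ of bounded degree therefore has $\sum_ZA^{\dim Z}\gtrsim A^d=nA^k/2$. Thus the bounds in Theorem \ref{mainThm} cannot all be improved, apart from the factor $n^\eps$. If $2k\le d$, the two sets of directions can be chosen disjoint. The same example then shows that Theorem \ref{countThm} is sharp for $r=2$.

For larger $r$, suppose that $k$ divides $d$ and put $q=d/k-1$. Identify the ring of integers of a number field of degree $k$ with $\mathbb Z^k\subset\CC^k$. Multiplication by a non-zero element is then an invertible linear map of $\CC^k$. For integers $A,R\ge1$ and a large constant $C_0$, take the flats
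\[
\{(x,\ a_1x+b_1,\ \dots,\ a_qx+b_q)\colon x\in\CC^k\},\qquad a_i,b_i\in\mathbb Z^k,\quad|a_i|\le R,\quad|b_i|\le C_0AR.
\]
Any two share at most one point. They fall into $r\asymp R^{d-k}$ parallel classes, so $n\asymp A^{d-k}r^2$ and $B_j=O(r(AR)^j)=O(r^2A^j)$. Every integer point $(x,y)$ with $|x|\le A$ and $|y|\le AR$ is $r$-rich. This gives $\gtrsim nA^k/r$ rich points, which matches Theorem \ref{countThm} with $s=1$ up to the factor $n^\eps$.

\subsection{What the method does not give}
The argument gives no explicit value for $D'$, and $D'$ depends on $\eps$. We do not know whether the factor $n^\eps$ can be removed for general $k$. For $s\ge2$ we make no claim that the dependence on $r$ in Theorem \ref{countThm} is optimal.

The theorems do not hold as stated in positive characteristic. The Hermitian surface over $\mathbb F_{q^2}$ has degree $q+1$ and about $q^5$ points. It contains about $q^4$ lines, with $q+1$ through each point, and any surface of bounded degree contains $O(q)$ of them. Keeping each line with probability $1/q$ leaves $n\asymp q^3$ lines with $\gtrsim n^{5/3}$ two-rich points.

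\end{document}
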